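\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\hyper}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Diam}{\operatorname{Diam}}
\newcommand{\ball}{\mathbf{B}}
\newcommand{\eq}{{\operatorname{eq}}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Diam-Mean Equicontinuity along One F\o lner Sequence]{Regularity, Multiplicity and Diam-Mean Equicontinuity along One F\o lner Sequence}
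\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Hauser, an action of a locally compact and $\sigma$-compact amenable group is a regular extension of its maximal equicontinuous factor exactly when it is diam-mean equicontinuous along all left F\o lner sequences. We prove that one arbitrary right F\o lner sequence suffices, and that one arbitrary left F\o lner sequence suffices if the action is fully supported or the group is virtually nilpotent. For every finitely generated metabelian group that is not virtually nilpotent we give a counterexample. This answers a question of Hauser. For minimal actions we show moreover that the images of small balls are distributed like the fibres over the maximal equicontinuous factor. This characterizes the almost surely at most $m$-to-one extensions without the local Bronstein property.
\end{abstract}
\maketitle

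\section{Introduction}

Many actions of low complexity are best understood through the factor map $\pi_\eq\colon X\to X_\eq$ onto their maximal equicontinuous factor. For Sturmian and regular Toeplitz subshifts this map is \emph{regular}: every invariant probability measure on $X$ is carried by the points that are alone in their fibre. The dynamical counterpart of regularity is that small sets stay small on average. In this article we ask how much averaging is needed to detect regularity, and what the averages measure when regularity fails.

Let $G$ be an amenable, locally compact and $\sigma$-compact group acting on a compact metric space $X$. We call a sequence $\beta=(\beta_n)$ of Radon probability measures on $G$ \emph{left averaging} if $\|\delta_h*\beta_n-\beta_n\|\to0$ in total variation for all $h\in G$, and \emph{right averaging} if $\|\beta_n*\delta_h-\beta_n\|\to 0$ for all $h\in G$. The main examples are left and right F\o lner sequences $\F=(F_n)$, which we identify with the normalized restrictions of Haar measure to the sets $F_n$. For non-empty closed $A\subseteq X$ put
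\[
\Diam_\beta(A):=\limsup_{n\to\infty}\int_G\diam(g.A)\dd\beta_n(g),
\qquad
\Diam(A):=\sup_\F\Diam_\F(A),
\]
where $\F$ ranges over the left F\o lner sequences. The action is \emph{diam-mean equicontinuous} if each point has closed neighbourhoods $A$ with $\Diam(A)$ arbitrarily small. Using $\Diam_\beta$ instead defines \emph{$\beta$-diam-mean equicontinuity}.

Following \cite{GR17}, the equivalence of diam-mean equicontinuity and the regularity of $\pi_\eq$ was proved for minimal actions of $\mathbb Z$ in \cite{GJY21} and of Abelian groups in \cite{Hpt25}. In these two settings one F\o lner sequence is enough. Hauser proved the equivalence for all actions of $G$ \cite[Theorem 1.1]{Hau25}. His proof moves the F\o lner sets by right translations that depend on the action, and so it needs the supremum over $\F$. Whether $\F$-diam-mean equicontinuity for a single F\o lner sequence suffices is posed as an open problem in \cite[Remark 6.6]{Hau25}. In Section~\ref{sec:one} we strengthen his theorem as follows. An action is \emph{fully supported} if it has an invariant probability measure of full support.

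\begin{theorem}\label{the:one}
Let $X$ be an action of $G$ and assume one of the following.
\begin{itemize}
\item[(a)] $\beta$ is right averaging.
\item[(b)] $\beta$ is left averaging and $X$ is fully supported (for instance minimal).
\item[(c)] $\beta$ is left averaging and $G$ is virtually nilpotent or, more generally, FC-nilpotent (see Subsection~\ref{sub:FC}).
\end{itemize}
Then the following statements are equivalent.
\begin{itemize}
\item[(i)] $X$ is $\beta$-diam-mean equicontinuous.
\item[(ii)] $X$ is diam-mean equicontinuous.
\item[(iii)] $\pi_\eq$ is regular.
\end{itemize}
\end{theorem}

Every $G$ has a sequence that is both left and right averaging, and our proof recovers \cite[Theorem 1.1]{Hau25} from this special case. For the weaker notion of mean equicontinuity, the analogues of (a) and (b) for F\o lner sequences are \cite[Theorems 5.8 and 5.1]{FGL22}, and a dependence on the left F\o lner sequence was found in \cite{FGH25}. In Section~\ref{sec:counter} we show that for left F\o lner sequences the general answer to Hauser's question is negative, and that (c) is optimal among finitely generated metabelian groups.

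\begin{theorem}\label{the:counter}
For a finitely generated metabelian discrete group $G$ the following statements are equivalent.
\begin{itemize}
\item[(i)] Every action of $G$ that is $\F$-diam-mean equicontinuous for some left F\o lner sequence $\F$ is diam-mean equicontinuous.
\item[(ii)] $G$ is virtually nilpotent.
\end{itemize}
For the group generated by $x\mapsto 2x$ and $x\mapsto x+1$, statement (i) fails for the action on the circle $\mathbb R\cup\{\infty\}$.
\end{theorem}

For minimal actions the equivalence in Theorem~\ref{the:one} is the vanishing case of an identity. If $\nu$ denotes the invariant probability measure of $X_\eq$, then
\[
\lim_{\delta\to0}\Diam_\F(\ball_\delta(x))=\int\diam(\pi_\eq^{-1}(y))\dd\nu(y)
\]
for the closed balls around any point $x$ and for any left F\o lner sequence $\F$. In Section~\ref{sec:minimal} we prove this with $\diam$ replaced by any continuous function on the hyperspace $\hyper(X)$.

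\begin{theorem}\label{the:minimal}
Let $X$ be a minimal action of $G$ and $\pi:=\pi_\eq$. For $f\in C(\hyper(X))$ write $I(f):=\int f(\pi^{-1}(y))\dd\nu(y)$.
\begin{itemize}
\item[(i)] Let $A$ be a closed neighbourhood of $x\in X$ and $\epsilon>0$. For all $g$ outside a set of upper Banach density zero, the entire fibre $\pi^{-1}(\pi(g.x))$ lies in the open $\epsilon$-neighbourhood of $g.A$.
\item[(ii)] For $f\in C(\hyper(X))$ and $\epsilon>0$ there is $\delta>0$ such that
\[
\limsup_{n\to\infty}\Big|\int_G f(g.A)\dd\beta_n(g)-I(f)\Big|\le\epsilon
\]
for all left averaging $\beta$ and all closed $A$ with non-empty interior and $\diam(A)\le\delta$.
\item[(iii)] If $f\in C(\hyper(X))$ is increasing with respect to inclusion, then $\liminf_n\int f(g.A)\dd\beta_n(g)\ge I(f)$ for all left averaging $\beta$ and all closed $A$ with non-empty interior.
\end{itemize}
\end{theorem}

This allows us to pass from regularity to any finite multiplicity. Let
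\[
\diam_{m+1}(A):=\max_{x_0,\dots,x_m\in A}\ \min_{i<j}d(x_i,x_j).
\]
Replacing $\diam$ by $\diam_{m+1}$ in the definition of diam-mean equicontinuity gives \emph{diam-mean $(m+1)$-equicontinuity} \cite{Hpt25,HJL25}.

\begin{corollary}\label{cor:multi}
For a minimal action $X$ of $G$ and $m\in\mathbb N$ the following statements are equivalent.
\begin{itemize}
\item[(i)] $\nu$-almost every fibre of $\pi_\eq$ has at most $m$ points.
\item[(ii)] $X$ is diam-mean $(m+1)$-equicontinuous.
\item[(iii)] For each $\epsilon>0$ there are a closed set $A$ with non-empty interior and a left averaging $\beta$ with $\liminf_n\int\diam_{m+1}(g.A)\dd\beta_n(g)\le\epsilon$.
\end{itemize}
\end{corollary}

The equivalence of (i) and (ii) was known for Abelian groups \cite{Hpt25}, and for countable amenable groups under the local Bronstein property \cite{HJL25}. For countable amenable groups, Liu \cite{Liu26} recently characterized the weaker property of mean $(m+1)$-equicontinuity along one F\o lner sequence. His invariant counts the points in the supports of conditional measures, whereas (i) counts all points of a fibre. In Section~\ref{sec:multi} we prove Corollary~\ref{cor:multi}, give two further applications, and show that for $m\geq 2$ the corollary fails without minimality, even for transitive uniquely ergodic actions of $\mathbb Z$.

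The main step for (a) and (c) in Theorem~\ref{the:one} is to average measures backwards in time and to show that this cannot collapse a non-trivial fibre. Part (b) rests on a convolution argument of Steinhaus type. Theorem~\ref{the:minimal} is obtained by applying McMahon's pseudometric \cite{McM78}, \cite[Chapter 9]{Aus88} to invariant measures on the hyperspace. Such measures were already used for diam-mean equicontinuity in \cite{Hpt25,Hau25}.

\subsection*{Convention}
The group $G$ is always amenable, locally compact, Hausdorff and $\sigma$-compact. Actions are jointly continuous actions of $G$ on compact metric spaces, and all metrics are denoted by $d$. Our notation follows \cite{Hau25}.

\section{Preliminaries}

\subsection{Hyperspaces and measures}
Open and closed balls are written $B_\delta(x)$ and $\ball_\delta(x)$. The \emph{hyperspace} $\hyper(X)$ consists of the non-empty closed subsets of $X$. It is compact in the Hausdorff metric $d_\hyper$, inclusion is a closed relation on it, and $G$ acts on it. The function $\diam_{m+1}$ is continuous and increasing on $\hyper(X)$, and it vanishes exactly on the sets with at most $m$ points. For a factor map $\pi\colon X\to Y$ the map $y\mapsto\pi^{-1}(y)$ is upper semicontinuous and hence Borel. We put $R(\pi):=\{(x,x');\,\pi(x)=\pi(x')\}$.

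We write $\M(X)$ for the Borel probability measures with the weak* topology and $\M_G(X)$ for the invariant ones. By amenability $\M_G(X)\neq\emptyset$.

\subsection{Averaging sequences}
Let $|\cdot|$ be a left Haar measure. A sequence of compact sets $F_n$ with $|F_n|>0$ is \emph{left F\o lner} if $|F_n\Delta CF_n|/|F_n|\to0$ for all non-empty compact $C\subseteq G$, and \emph{right F\o lner} if $|F_n\Delta F_nC|/|F_n|\to0$ for all such $C$. The latter forces $G$ to be unimodular. Hence left (right) F\o lner sequences are left (right) averaging. The \emph{upper Banach density} of a Borel set $S\subseteq G$ is the supremum of $\limsup_n|S\cap F_n|/|F_n|$ over all left F\o lner sequences.

If $\beta$ is left averaging and $z$ is a point of an action, then every cluster point of $(\int\delta_{g.z}\dd\beta_n(g))_n$ is an invariant measure on the orbit closure of $z$.

By the Lebesgue number lemma, $X$ is $\beta$-diam-mean equicontinuous if and only if for every $\epsilon>0$ there is $\delta>0$ such that
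\begin{equation}\label{eq:uniform}
\Diam_\beta(A)\le\epsilon\quad\text{for all }A\in\hyper(X)\text{ with }\diam(A)\le\delta .
\end{equation}
This property passes to subsequences of $\beta$.

\subsection{FC-nilpotent groups}\label{sub:FC}
We call $G$ \emph{FC-nilpotent} if there are closed normal subgroups
\begin{equation}\label{eq:series}
\{e\}=N_0\subseteq N_1\subseteq\dots\subseteq N_s=G
\end{equation}
such that each element of $N_{i+1}/N_i$ has a finite conjugacy class in $G/N_i$. A virtually nilpotent $G$ has a closed normal nilpotent subgroup of finite index. The upper central series of that subgroup, followed by $G$, is such a series.

\begin{lemma}\label{lem:FC}
Let $\beta$ be left averaging, let $N$ be a closed normal subgroup, and assume that $hN$ has a finite conjugacy class in $G/N$. If $u\colon G\to\mathbb R$ is bounded, continuous and constant on the cosets of $N$, then
\[
\int\big(u(gh)-u(g)\big)\dd\beta_n(g)\to0 .
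\]
\end{lemma}
\begin{proof}
The subgroup $C:=\{c\in G;\,chc^{-1}\in hN\}$ is closed, has finite index and contains $h$. Fix a coset $tC$ and put $h_t:=tht^{-1}$. Then $h_ttC=tC$, and $ghN=h_tgN$ for $g\in tC$. Thus $v:=u\mathbf 1_{tC}$ satisfies $v(h_tg)=u(gh)\mathbf 1_{tC}(g)$ for all $g\in G$, and
\[
\int_{tC}\big(u(gh)-u(g)\big)\dd\beta_n(g)=\int\big(v(h_tg)-v(g)\big)\dd\beta_n(g)\to0 .
\]
Summing over the finitely many cosets gives the statement.
\end{proof}

\subsection{Equicontinuous factors}\label{sub:eq}
An equicontinuous action $Y$ will always carry an invariant metric. Identifying the points at distance zero for a continuous invariant pseudometric on $X$ gives an equicontinuous factor, and $R(\pi_\eq)$ is the common zero set of all such pseudometrics.

Let $Y$ be equicontinuous. We write $\bar g$ for the isometry of $Y$ given by $g$, and $K$ for the closure of $\{\bar g;\,g\in G\}$ in the isometry group of $Y$. This is a compact metrizable group on which $G$ acts by $g.k:=\bar gk$. Its Haar probability measure $\kappa$ is the only probability measure invariant under all left translations by the $\bar g$, and likewise for right translations. Therefore
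\begin{equation}\label{eq:equi}
\int\delta_{\bar g}\dd\beta_n(g)\to\kappa\quad\text{for every left or right averaging }\beta .
\end{equation}
Let $\nu_y$ be the image of $\kappa$ under $k\mapsto ky$. Every $\nu\in\M_G(Y)$ is $K$-invariant, so $\nu=\int\nu_y\dd\nu(y)$. By amenability every such $\nu$ lifts to an invariant measure on any extension. It follows that a factor map $\pi\colon X\to Y$ is regular if and only if
\begin{equation}\label{eq:regular}
\text{for all }y\in Y\text{ the set }\pi^{-1}(ky)\text{ is a singleton for $\kappa$-a.e. }k .
\end{equation}
If $Y$ is minimal, then all $\nu_y$ equal the unique invariant measure $\nu$.

\begin{lemma}\label{lem:lusin}
Let $Y$ be minimal and equicontinuous and let $\Phi$ be a Borel map from $Y$ to a compact metric space. If $y_j\to y$, then $\Phi(ky_j)\to\Phi(ky)$ in $\kappa$-measure.
\end{lemma}
\begin{proof}
By Lusin's theorem $\Phi$ is uniformly continuous on a compact set $D$ with $\nu(D)>1-\epsilon$. For each $j$, both $ky_j$ and $ky$ lie in $D$ for a set of $k$ of measure at least $1-2\epsilon$. Moreover $d(ky_j,ky)=d(y_j,y)\to0$.
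\end{proof}

\section{Regularity and averages along one sequence}\label{sec:one}

\subsection{Regular extensions of equicontinuous actions}
We start with the easy implication. For left F\o lner sequences it is contained in \cite[Section 7]{Hau25}.

\begin{lemma}\label{lem:easy}
Let $\pi\colon X\to Y$ be regular with $Y$ equicontinuous. Then $X$ is diam-mean equicontinuous, and $\beta$-diam-mean equicontinuous for every left or right averaging $\beta$.
\end{lemma}
\begin{proof}
Let $x\in X$, $y:=\pi(x)$ and $\eta>0$. The set $A:=\pi^{-1}(\ball_\eta(y))$ is a closed neighbourhood of $x$. The function $u_\eta(k):=\diam(\pi^{-1}(\ball_\eta(ky)))$ is upper semicontinuous on $K$, and $\diam(g.A)=u_\eta(\bar g)$. By \eqref{eq:equi} we have $\Diam_\beta(A)\le\int u_\eta\dd\kappa$, a bound independent of $\beta$. As $\eta\to0$, $u_\eta(k)$ decreases to $\diam(\pi^{-1}(ky))$, which vanishes almost everywhere by \eqref{eq:regular}.
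\end{proof}

\subsection{The maximal equicontinuous factor}
For the converse we first show that $\pi=\pi_\eq$ has the following property.
\begin{equation}\label{eq:star}
\text{Every }\lambda\in\M_G(R(\pi))\text{ is carried by the diagonal of }X^2. \tag{$*$}
\end{equation}
For F\o lner sequences in the cases (a) and (b) this can also be deduced from \cite{FGL22}.

\begin{proposition}\label{pro:star}
Assume (a), (b) or (c) of Theorem~\ref{the:one}. If $X$ is $\beta$-diam-mean equicontinuous, then $\pi_\eq$ satisfies \eqref{eq:star}.
\end{proposition}
\begin{proof}
For $f\in C(X^2)$ put $Q_nf(z):=\int f(g.z)\dd\beta_n(g)$. Let $f$ be $L$-Lipschitz for the sum metric and let $\epsilon,\delta$ be as in \eqref{eq:uniform}. If $z,z'\in X^2$ have distance at most $\delta$, then $\limsup_n|Q_nf(z)-Q_nf(z')|\le2L\epsilon$. Pass to a subsequence of $\beta$ along which $Q_nf(z)$ converges for a countable dense set of Lipschitz functions $f$ and a countable dense set of points $z$. By the estimate, and since $\|Q_n\|\le1$, the limit $Qf(z):=\lim_nQ_nf(z)$ then exists for all $f\in C(X^2)$ and all $z$, and $Qf$ is continuous.

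The operator $Q$ maps continuous pseudometrics to continuous pseudometrics. By Fubini's theorem and dominated convergence,
\begin{equation}\label{eq:Q}
\lambda(Qf)=\lambda(f)\quad\text{for all }\lambda\in\M_G(X^2).
\end{equation}
We claim that $d_*:=Q^sd$ is invariant for some $s$.

(a): We have $Q_nd(h.z)=\int d(gh.z)\dd\beta_n(g)$, so $Qd$ is invariant.

(b): Take $\mu\in\M_G(X)$ of full support. The $Q_n$ are contractions of $L^2(\mu\otimes\mu)$ that fix the invariant vectors. They tend to zero on the functions $f\circ h-f$ with $f\in C(X^2)$ and $h\in G$, which span a dense subspace of the orthogonal complement. Hence $Qd$ is an invariant vector. Being continuous, it is an invariant function.

(c): Consider the series \eqref{eq:series}. If $f\in C(X^2)$ is $N_i$-invariant, then Lemma~\ref{lem:FC}, applied to $u(g):=f(g.z)$, shows that $Qf$ is $N_{i+1}$-invariant. By induction $Q^sd$ is invariant.

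Let $\pi$ be the equicontinuous factor defined by $d_*$. For $\lambda\in\M_G(R(\pi))$ we get $\lambda(d)=\lambda(d_*)=0$ from \eqref{eq:Q}, so $\pi$ satisfies \eqref{eq:star}. The orbit closure of any $z\in R(\pi)$ carries an invariant measure and therefore meets the diagonal. Thus every continuous invariant pseudometric vanishes at $z$, and $R(\pi)=R(\pi_\eq)$.
\end{proof}

\subsection{Equivariant sections}
In this and the next two subsections, $\pi\colon X\to Y$ is a factor map onto an equicontinuous action that satisfies \eqref{eq:star}. For $y\in Y$ consider the closed invariant set
\[
Z_y:=\{(x,k)\in X\times K;\,\pi(x)=ky\}.
\]
The next lemma expresses that $\pi$ is topo-isomorphic in the sense of \cite{FGL22}, in the form that we need.

\begin{lemma}\label{lem:sections}
\leavevmode
\begin{itemize}
\item[(i)] $Z_y$ has a unique invariant probability measure $\zeta_y$. It is the image of $\kappa$ under $k\mapsto(\varphi_y(k),k)$ for a Borel map $\varphi_y\colon K\to X$. For each $g\in G$ we have $\varphi_y(\bar gk)=g.\varphi_y(k)$ for a.e.\ $k$.
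\item[(ii)] For each $l\in K$ we have $\varphi_{ly}(k)=\varphi_y(kl)$ for a.e.\ $k$.
\item[(iii)] If $y_j\to y$, then $\int d(\varphi_{y_j},\varphi_y)\dd\kappa\to0$.
\item[(iv)] Put $\mu_y:=(\varphi_y)_*\kappa$. Every $\mu\in\M_G(X)$ equals $\int\mu_y\dd(\pi_*\mu)(y)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i): Any $\zeta,\zeta'\in\M_G(Z_y)$ project to $\kappa$. Disintegrate them into measures $\zeta^k,\zeta'^k$ on $\pi^{-1}(ky)$. By the uniqueness of disintegration, $\int\zeta^k\otimes\zeta'^k\dd\kappa(k)$ is an invariant measure on $R(\pi)$. By \eqref{eq:star}, $\zeta^k$ and $\zeta'^k$ are the same Dirac measure for a.e.\ $k$. This gives uniqueness and the map $\varphi_y$, whose equivariance is the invariance of $\zeta_y$.

(ii): The graph of $k\mapsto\varphi_y(kl)$ defines an invariant measure on $Z_{ly}$.

(iii): Every cluster point of the invariant measures $(\varphi_{y_j},\varphi_y)_*\kappa$ lives on $R(\pi)$, because $d(ky_j,ky)=d(y_j,y)\to0$. By \eqref{eq:star} it integrates $d$ to zero.

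(iv): The integral is defined by (iii). Both measures are invariant and project to $\pi_*\mu$. By \eqref{eq:star} their relatively independent joining over $Y$ is carried by the diagonal.
\end{proof}

To prove that $\pi$ is regular it suffices to show, for every $y\in Y$ and every non-empty open $U\subseteq X$, that
\begin{equation}\label{eq:goal}
\varphi_y(k)\in\overline U\quad\text{for a.e. }k\text{ with }ky\in\pi(U).
\end{equation}
Indeed, applying this to a countable base gives $\pi^{-1}(ky)=\{\varphi_y(k)\}$ for a.e.\ $k$, which is \eqref{eq:regular}.

\subsection{Backward averages}
Fix $y\in Y$ and let $\mathcal L$ be the set of all $\rho\in\M(Z_y)$ that project to $\kappa$. It is compact, convex and invariant. For $\rho\in\mathcal L$ put
\[
P_n\rho:=\int(g^{-1})_*\rho\dd\beta_n(g)\in\mathcal L,
\qquad
E(\rho):=\int d(x,\varphi_y(k))\dd\rho(x,k).
\]
Then $E(\rho)=0$ if and only if $\rho=\zeta_y$. The map $k\mapsto d(\cdot,\varphi_y(k))$ can be approximated in $L^1(\kappa;C(X))$ by continuous maps. Hence $E$ is a uniform limit on $\mathcal L$ of functionals $\rho\mapsto\rho(f)$ with $f\in C(X\times K)$. In particular $E$ is continuous and $E(P_n\rho)=\int E((g^{-1})_*\rho)\dd\beta_n(g)$.

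\begin{lemma}\label{lem:backward}
Let $X$ be $\beta$-diam-mean equicontinuous and $\rho\in\mathcal L$. If $\zeta_y$ is a cluster point of $(P_n\rho)$, then $\rho=\zeta_y$.
\end{lemma}
\begin{proof}
Let $\epsilon>0$ and choose $\delta$ as in \eqref{eq:uniform}. Choose a Borel partition $L_1,\dots,L_r$ of $K$ and points $x_i$ with $\varphi_y(L_i)\subseteq\ball_{\delta/4}(x_i)$, and put $A_i:=\ball_{\delta/2}(x_i)$. Fix $g\in G$ and write $\rho_g:=(g^{-1})_*\rho$. Since $\rho_g$ projects to $\kappa$, Lemma~\ref{lem:sections}(i) gives
\[
E(\rho)=\int d(g.x,g.\varphi_y(k))\dd\rho_g(x,k).
\]
If $k\in L_i$ and $d(x,\varphi_y(k))\le\delta/4$, then $x,\varphi_y(k)\in A_i$, and the integrand is at most $\diam(g.A_i)$. By Markov's inequality the pairs with $d(x,\varphi_y(k))>\delta/4$ have $\rho_g$-measure at most $4E(\rho_g)/\delta$. Thus
\[
E(\rho)\le\sum_{i=1}^r\kappa(L_i)\diam(g.A_i)+\frac{4\diam(X)}{\delta}E(\rho_g).
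\]
Integrate this against $\beta_n$ and let $n\to\infty$ along a subsequence with $E(P_n\rho)\to0$. We obtain $E(\rho)\le\sum_i\kappa(L_i)\Diam_\beta(A_i)\le\epsilon$. Hence $E(\rho)=0$.
\end{proof}

\begin{proposition}\label{pro:ac}
Assume (a) or (c) of Theorem~\ref{the:one}. If $X$ is $\beta$-diam-mean equicontinuous, then $\pi$ is regular.
\end{proposition}
\begin{proof}
Fix $y\in Y$ and $\rho_0\in\mathcal L$, and let $\rho_{i+1}$ be a cluster point of $(P_n\rho_i)_n$ for $i\geq 0$. For $f\in C(Z_y)$ put $u(g):=\int f(g^{-1}.z)\dd\rho_i(z)$. For $h\in G$ we have
\[
\big((h^{-1})_*P_n\rho_i\big)(f)-(P_n\rho_i)(f)=\int\big(u(gh)-u(g)\big)\dd\beta_n(g).
\]
In case (a) this tends to zero, so $\rho_1$ is invariant. In case (c), if $\rho_i$ is $N_i$-invariant, then $u$ is constant on the cosets of $N_i$, and $\rho_{i+1}$ is $N_{i+1}$-invariant by Lemma~\ref{lem:FC}. In both cases some $\rho_s$ is invariant, that is, $\rho_s=\zeta_y$. Applying Lemma~\ref{lem:backward} $s$ times yields $\rho_0=\zeta_y$. This shows $\mathcal L=\{\zeta_y\}$.

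Let $U\subseteq X$ be non-empty and open. The compact set $W:=\{k;\,ky\in\pi(\overline U)\}$ is the projection of the compact set $Z_y\cap(\overline U\times K)$. Hence $\kappa|_W$ lifts to a measure on the latter. Adding the restriction of $\zeta_y$ to $X\times(K\setminus W)$ gives an element of $\mathcal L$, which has to be $\zeta_y$. Thus $\varphi_y(k)\in\overline U$ for a.e.\ $k\in W$, and \eqref{eq:goal} holds.
\end{proof}

\subsection{Fully supported actions}
In case (b) we have no invariance for the backward averages. We use the continuity in Lemma~\ref{lem:sections}(iii) instead.

\begin{proposition}\label{pro:b}
Assume (b) of Theorem~\ref{the:one}. If $X$ is $\beta$-diam-mean equicontinuous, then $\pi$ is regular.
\end{proposition}
\begin{proof}
Fix $y_0\in Y$ and a non-empty open $U\subseteq X$. The set $W:=\{k;\,ky_0\in\pi(U)\}$ is Borel, since $U$ is $\sigma$-compact. Put $w(k):=\mathbf 1_W(k)\,d(\varphi_{y_0}(k),U)$. By \eqref{eq:goal} we have to show $\int w\dd\kappa=0$.

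Let $\epsilon>0$. Choose an open ball $B$, centred in the support of $\mu_{y_0}$, with $\Diam_\beta(\overline B)\le\epsilon$. Then $L:=\varphi_{y_0}^{-1}(B)$ satisfies $\kappa(L)>0$. Since translation is continuous on $L^1(\kappa)$, the functions
\[
u(k):=\int_Lw(kl)\dd\kappa(l),\qquad
c_y(k):=\int\mathbf 1_B(\varphi_y(l))\mathbf 1_U(\varphi_y(kl))\dd\kappa(l)
\]
are continuous on $K$. In particular $S:=\{k;\,c_y(k)=0\text{ for all }y\in Y\}$ is closed.

We first show that $\int_Su\dd\kappa=0$. Choose a continuous $b\colon X\to[0,1]$ with $\{b>0\}=B$ and put
\[
\psi(y):=\int_Sb(\varphi_y(k^{-1}))\dd\kappa(k).
\]
By Lemma~\ref{lem:sections}(iii) $\psi$ is continuous, and by Lemma~\ref{lem:sections}(ii) we have $\psi(ly)=\int_Sb(\varphi_y(k^{-1}l))\dd\kappa(k)$ for all $l\in K$. Hence, for every $y\in Y$,
\[
\int_U\psi\circ\pi\dd\mu_y
=\int_S\int_K\mathbf 1_U(\varphi_y(l))\,b(\varphi_y(k^{-1}l))\dd\kappa(l)\dd\kappa(k)
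\le\int_Sc_y\dd\kappa=0 .
\]
By Lemma~\ref{lem:sections}(iv) the same integral vanishes for an invariant measure of full support. As $\psi\circ\pi$ is continuous and non-negative, it vanishes at every point of $U$. So for each $l\in W$ we have $\psi(ly_0)=0$, which means that $k^{-1}l\notin L$ for a.e.\ $k\in S$. Fubini's theorem now gives
\[
\int_Su\dd\kappa=\int_Ww(l)\int_S\mathbf 1_L(k^{-1}l)\dd\kappa(k)\dd\kappa(l)=0 .
\]

Next let $g\in G$ with $\bar g\notin S$. Then $c_y(\bar g)>0$ for some $y$, so $g.B$ meets $U$ by Lemma~\ref{lem:sections}(i). For a.e.\ $l\in L$ we also have $\varphi_{y_0}(\bar gl)\in g.B$, and thus $w(\bar gl)\le\diam(g.\overline B)$. Consequently $v:=u\mathbf 1_{K\setminus S}$ satisfies $v(\bar g)\le\kappa(L)\diam(g.\overline B)$ for all $g\in G$. Since $v$ is lower semicontinuous, \eqref{eq:equi} yields
\[
\kappa(L)\int w\dd\kappa=\int u\dd\kappa=\int v\dd\kappa
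\le\liminf_{n\to\infty}\int v(\bar g)\dd\beta_n(g)\le\kappa(L)\,\epsilon .
\]
As $\epsilon$ was arbitrary, $\int w\dd\kappa=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:one}]
By Lemma~\ref{lem:easy}, (iii) implies (i) and (ii). Propositions \ref{pro:star}, \ref{pro:ac} and \ref{pro:b} show that (i) implies (iii).

The implication from (ii) to (iii) is \cite[Theorem 1.1]{Hau25}. It also follows from what we have proved. Let $(\alpha_n)$ be left averaging and let $\check\alpha_n$ be the image of $\alpha_n$ under inversion. Then $\beta'_n:=\alpha_n*\check\alpha_n$ is left and right averaging. For $A\in\hyper(X)$ and compact $F\subseteq G$ with $|F|>0$, dominated convergence gives
\begin{align*}
\Diam_{\beta'}(A)&=\limsup_{n\to\infty}\int\frac1{|F|}\int_F\diam(hg.A)\dd h\dd\beta_n'(g)\\
&\le\sup_{g\in G}\frac1{|Fg|}\int_{Fg}\diam(h.A)\dd h .
\end{align*}
The infimum of the last expression over $F$ is $\Diam(A)$ \cite[Proposition 4.2]{Hau25}. So (ii) implies $\beta'$-diam-mean equicontinuity, and case (a) gives (iii).
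\end{proof}

\section{Dependence on the left F\o lner sequence}\label{sec:counter}

A disjoint union of right translates of a left F\o lner set is again left F\o lner. We use this freedom to spread out the places where the group expands, so that every fixed small ball is expanded only rarely. A \emph{local field} is a non-discrete locally compact field, possibly $\mathbb R$ or $\mathbb C$, with its absolute value $|\cdot|_\Bbbk$.

\begin{proposition}\label{pro:affine}
Let a countable discrete amenable group $G$ act on a local field $\Bbbk$ by affine maps $g.x=a_gx+b_g$. Assume that $|a_g|_\Bbbk\neq1$ for some $g$ and that some element acts as a non-trivial translation. Then the action on the one-point compactification $X:=\Bbbk\cup\{\infty\}$ is $\F$-diam-mean equicontinuous for some left F\o lner sequence $\F$, but it is not diam-mean equicontinuous.
\end{proposition}
\begin{proof}
Let $S$ be the set of all $z\in\Bbbk$ that are fixed by some $\gamma_z\in G$ with $|a_{\gamma_z}|_\Bbbk>1$. As $l\to\infty$, the maps $\gamma_z^l$ converge to the constant $\infty$ uniformly outside each neighbourhood of $z$. The set $S$ is non-empty and invariant, and the translation shows that it has at least two points. For $z'\in S\setminus\{z\}$ the points $\gamma_z^{-l}.z'\in S\setminus\{z\}$ converge to $z$. Hence $S$ has no isolated points.

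Given $x,x'\in X$, choose $z\in S\setminus\{x,x'\}$. Both $\gamma_z^l.x$ and $\gamma_z^l.x'$ tend to $\infty$, so $\pi_\eq(x)=\pi_\eq(x')$. Thus $X_\eq$ is a point, $\pi_\eq$ is not regular, and $X$ is not diam-mean equicontinuous.

The closure of $S$ in $X$ is perfect, so it carries a non-atomic probability measure $\theta$. Choose $z_{n,1},\dots,z_{n,n}\in S$ with $\frac1n\sum_j\delta_{z_{n,j}}\to\theta$, and let $(F_n')$ be a left F\o lner sequence. The set $F_n'$ is finite and fixes $\infty$. Hence every sufficiently high power $\sigma_{n,j}$ of $\gamma_{z_{n,j}}$ satisfies
\begin{equation}\label{eq:north}
g.\big(X\setminus B_{1/n}(z_{n,j})\big)\subseteq B_{1/n}(\infty)\quad\text{for all }g\in F_n'\sigma_{n,j}.
\end{equation}
Since each $\gamma_z$ has infinite order, we can choose these powers successively such that $F_n'\sigma_{n,1},\dots,F_n'\sigma_{n,n}$ are disjoint. Let $F_n$ be their union. Then $|F_n|=n|F_n'|$ and $|hF_n\setminus F_n|\le n|hF_n'\setminus F_n'|$ for $h\in G$, so $\F:=(F_n)$ is left F\o lner.

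Let $x\in X$, $\delta>0$ and $n\ge1/\delta$. If $z_{n,j}\notin\ball_{2\delta}(x)$, then \eqref{eq:north} gives $\diam(g.\ball_\delta(x))\le2/n$ for all $g\in F_n'\sigma_{n,j}$. Therefore
\begin{align*}
\Diam_\F(\ball_\delta(x))&\le\diam(X)\limsup_{n\to\infty}\frac{\#\{j;\,z_{n,j}\in\ball_{2\delta}(x)\}}{n}\\
&\le\diam(X)\,\theta(\ball_{2\delta}(x)).
\end{align*}
This tends to zero with $\delta$, because $\theta$ has no atoms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:counter}]
Theorem~\ref{the:one}(c) shows that (ii) implies (i), and the last sentence is Proposition~\ref{pro:affine} with $\Bbbk=\mathbb R$. For the remaining implication we use two known facts.
\begin{itemize}
\item A finitely generated metabelian group that is not virtually nilpotent has a homomorphism to the affine group of the line over some field whose image is not virtually nilpotent. This goes back to Groves; see \cite[Section 4.2]{Bre07}.
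\item If $a$ is an element of infinite multiplicative order in a finitely generated field, then this field embeds into a local field $\Bbbk$ with $|a|_\Bbbk\ne1$ \cite[Lemma 4.1]{Tit72}.
\end{itemize}
Assume that $G$ is not virtually nilpotent and take a homomorphism as in the first fact. As $G$ is finitely generated, we may assume that the field is finitely generated. The image is not Abelian, so some commutator is a non-trivial translation. The linear parts form a finitely generated Abelian group. It is infinite, since otherwise the image would be virtually Abelian. Thus some $a_g$ has infinite order. By the second fact Proposition~\ref{pro:affine} applies, and (i) fails.
\end{proof}

\begin{remark}
We do not know an algebraic description of the class of all amenable groups that satisfy statement (i) of Theorem~\ref{the:counter}.
\end{remark}

\section{Balls and fibres in minimal actions}\label{sec:minimal}

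In this section $X$ is minimal and $\pi\colon X\to Y$ is the factor map onto its maximal equicontinuous factor. We use $K$, $\kappa$ and $\nu$ as in Subsection~\ref{sub:eq}. Property \eqref{eq:star} is no longer assumed.

\begin{proposition}\label{pro:key}
Let $A_0$ be a closed neighbourhood of $x_0\in X$ and $y_0:=\pi(x_0)$. Let $\Omega$ be the orbit closure of $(A_0,\operatorname{id})$ in $\hyper(X)\times K$ and $\lambda\in\M_G(\Omega)$. Then
\[
\pi^{-1}(ky_0)\subseteq A\quad\text{for $\lambda$-a.e. }(A,k).
\]
\end{proposition}
\begin{proof}
We begin with McMahon's argument. For $x\in X$ put $\Lambda_x:=\{(A,k)\in\Omega;\,x\in A\}$. This set is closed, and $\Lambda_{g.x}=g.\Lambda_x$. If $x_j\to x$, then $\limsup_j\Lambda_{x_j}\subseteq\Lambda_x$ and hence $\lambda(\Lambda_{x_j}\setminus\Lambda_x)\to0$. So the invariant function $x\mapsto\lambda(\Lambda_x)$ is upper semicontinuous, and by minimality it is constant. It follows that $\lambda(\Lambda_{x_j}\Delta\Lambda_x)\to0$. Thus $(x,x')\mapsto\lambda(\Lambda_x\Delta\Lambda_{x'})$ is a continuous invariant pseudometric, and therefore it vanishes on $R(\pi)$.

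Fix $x$ and let $x'$ run through a countable dense subset of $\pi^{-1}(\pi(x))$. Since the sets $A$ are closed, we obtain
\[
\lambda\big(\{(A,k);\,x\in A,\ \pi^{-1}(\pi(x))\not\subseteq A\}\big)=0 .
\]
The condition is Borel in $(x,A)$. Choose $\mu\in\M_G(X)$, which has full support by minimality. By Fubini's theorem, $\lambda$-a.e.\ $(A,k)$ satisfies
\begin{equation}\label{eq:saturated}
\pi^{-1}(y)\subseteq A\quad\text{for $\pi_*(\mu|_A)$-a.e. }y .
\end{equation}

Next we locate these fibres. Put $\tau:=\pi_*(\mu|_{A_0})$. For closed $D\subseteq Y$ the function $(A,k)\mapsto\mu(A\cap\pi^{-1}(kD))$ is upper semicontinuous, and it equals $\tau(D)$ on the orbit of $(A_0,\operatorname{id})$. So it is at least $\tau(D)$ on $\Omega$. By inner regularity,
\[
k_*\tau\le\pi_*(\mu|_A)\quad\text{for all }(A,k)\in\Omega .
\]
Together with \eqref{eq:saturated} this shows that $\pi^{-1}(ky)\subseteq A$ for $(\lambda\otimes\tau)$-a.e.\ $((A,k),y)$. Every neighbourhood of $y_0$ has positive $\tau$-measure, since $\mu$ has full support and $A_0$ is a neighbourhood of $x_0$. Hence there are $y_j\to y_0$ such that $\lambda$-a.e.\ $(A,k)$ satisfies $\pi^{-1}(ky_j)\subseteq A$ for all $j$.

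By Lemma~\ref{lem:lusin}, after passing to a subsequence, $\pi^{-1}(ky_j)\to\pi^{-1}(ky_0)$ in $\hyper(X)$ for $\kappa$-a.e.\ $k$. As $\lambda$ projects to $\kappa$ and inclusion is closed, the statement follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:minimal}]
Denote the given closed set by $A_0$ and let $x_0$ be a point of its interior; in (i) take $x_0:=x$. Let $y_0$ and $\Omega$ be as in Proposition~\ref{pro:key}. Let $\beta$ be left averaging and let $\lambda$ be any cluster point of $(\int\delta_{(g.A_0,\bar g)}\dd\beta_n(g))_n$. Then $\lambda\in\M_G(\Omega)$, and $ky_0$ has distribution $\nu$ under $\lambda$.

(i): The set of all $(A,k)$ such that some $x'\in\pi^{-1}(ky_0)$ satisfies $d(x',A)\ge\epsilon$ is closed. By Proposition~\ref{pro:key} it is $\lambda$-null. By the portmanteau theorem, the set of $g$ for which $(g.A_0,\bar g)$ lies in it has density zero along every left F\o lner sequence.

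(iii): Proposition~\ref{pro:key} gives $\int f(A)\dd\lambda\ge\int f(\pi^{-1}(ky_0))\dd\lambda=I(f)$.

(ii): Let $\omega$ be the modulus of continuity of $f$. The bounded Borel functions
\[
r_\eta(y):=d_\hyper\big(\pi^{-1}(\ball_\eta(y)),\pi^{-1}(y)\big)
\]
decrease pointwise to zero as $\eta\to0$. Choose $\eta>0$ with $\int\omega\circ r_\eta\dd\nu\le\epsilon$, and then $\delta>0$ such that $\pi$ maps sets of diameter at most $\delta$ to sets of diameter at most $\eta$. These choices depend only on $f$ and $\epsilon$. If $\diam(A_0)\le\delta$, then $A\subseteq\pi^{-1}(\ball_\eta(ky_0))$ holds on the orbit of $(A_0,\operatorname{id})$ and hence on $\Omega$. With Proposition~\ref{pro:key} we get $d_\hyper(A,\pi^{-1}(ky_0))\le r_\eta(ky_0)$ for $\lambda$-a.e.\ $(A,k)$. Thus $|\int f(A)\dd\lambda-I(f)|\le\epsilon$.
\end{proof}

\section{Extensions of finite multiplicity}\label{sec:multi}

\subsection{Multivariate diam-mean equicontinuity}

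\begin{proof}[Proof of Corollary~\ref{cor:multi}]
Statement (i) says that $I(\diam_{m+1})=0$. By Theorem~\ref{the:minimal}(ii) it implies (ii), which clearly implies (iii). If (iii) holds, then Theorem~\ref{the:minimal}(iii) gives $I(\diam_{m+1})\le\epsilon$ for every $\epsilon>0$.
\end{proof}

For $m=1$ the equivalence of (i) and (ii) extends to all actions. For $m\ge2$ it does not.

\begin{example}
Let $\mathbb T:=\mathbb R/\mathbb Z$ and let $\alpha$ be irrational. Put $t_n:=n\alpha$ for $n<0$ and $t_n:=(n+1)\alpha$ for $n\ge0$. In $\mathbb T\times[-1,1]$, with the maximum metric, consider
\[
p_n:=\Big(t_n,\frac1{2n+1}\Big),\qquad X:=(\mathbb T\times\{0\})\cup\{p_n;\,n\in\mathbb Z\}.
\]
Let $\mathbb Z$ act by $1.(t,0):=(t+\alpha,0)$ and $1.p_n:=p_{n+1}$. This action is uniquely ergodic and the orbit of $p_0$ is dense. The point $p_0$ is backward asymptotic to $q:=(0,0)$ and forward asymptotic to $1.q$. So $\pi_\eq(p_0)=\pi_\eq(q)=1.\pi_\eq(q)$ is a fixed point with dense orbit. Hence $X_\eq$ is a point, and its only fibre is uncountable.

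Nevertheless $X$ is diam-mean $3$-equicontinuous, and thus diam-mean $(m+1)$-equicontinuous for all $m\ge2$. The points $p_n$ are isolated, so it suffices to consider $A:=\ball_\delta((t,0))$ with $0<\delta\le\epsilon$. The first coordinates of the points of $n.A$ lie within $\delta$ of $t+n\alpha+\{0,\alpha\}$ if $n\ge0$, and within $\delta$ of $t+n\alpha+\{0,-\alpha\}$ if $n<0$. Let $P$ be the finite set of points of $X$ whose second coordinate exceeds $\epsilon$ in absolute value. The set $n.A$ can meet $P$ only if $t+n\alpha$ is within $\delta$ of one of at most $3\#P$ points. These $n$ have upper Banach density at most $6\delta\#P$. For all other $n$ the set $n.A$ is covered by two sets of diameter at most $2\epsilon$, so $\diam_3(n.A)\le2\epsilon$. The upper average of $\diam_3(n.A)$ along any F\o lner sequence is therefore at most $2\epsilon+12\delta\#P$, which is below $3\epsilon$ for small $\delta$.
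\end{example}

\subsection{Frequent stability}
We return to the notation of Section~\ref{sec:minimal}. Following \cite{HJL25}, $X$ is \emph{frequently $(m+1)$-stable} if for every $\epsilon>0$ there is $\delta>0$ such that $\{g;\,\diam_{m+1}(g.A)<\epsilon\}$ has positive upper Banach density for all $A\in\hyper(X)$ with $\diam(A)<\delta$. For Abelian groups the next statement is due to Haupt \cite{Hpt25}; for $m=1$ see also Xu and Hu \cite{XH24}.

\begin{corollary}
A minimal action is frequently $(m+1)$-stable if and only if the points of $X_\eq$ with at most $m$ preimages form a residual set.
\end{corollary}
\begin{proof}
The sets $O_\epsilon:=\{y;\,\diam_{m+1}(\pi^{-1}(y))<\epsilon\}$ are open. Let $X$ be frequently $(m+1)$-stable. By Theorem~\ref{the:minimal}(i), some fibre lies in the $\epsilon$-neighbourhood of a set $g.A$ with $\diam_{m+1}(g.A)<\epsilon$. So $O_{3\epsilon}\ne\emptyset$ for all $\epsilon>0$. Suppose that $O_\epsilon$ misses a non-empty open set $V$. Finitely many translates $g_i.V$ cover $Y$, and the uniform continuity of the maps $g_i^{-1}$ on $X$ gives $\epsilon'>0$ with $O_{\epsilon'}=\emptyset$, a contradiction. Hence all $O_\epsilon$ are dense, and $\bigcap_nO_{1/n}$ is residual.

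Conversely, let $y_*$ have at most $m$ preimages and let $\epsilon>0$. Choose $\eta>0$ with $\diam_{m+1}(\pi^{-1}(\ball_{2\eta}(y_*)))<\epsilon$. If $\diam(\pi(A))\le\eta$ and $y\in\pi(A)$, then $\diam_{m+1}(g.A)<\epsilon$ whenever $g.y\in B_\eta(y_*)$. By \eqref{eq:equi} these $g$ have upper Banach density at least $\nu(B_\eta(y_*))>0$.
\end{proof}

\subsection{Independence}
Let $G$ be countably infinite and discrete. A set $J\subseteq G$ is an \emph{independence set} for $(U_1,\dots,U_r)$ if $\bigcap_{g\in J'}g^{-1}.U_{s(g)}\ne\emptyset$ for all finite $J'\subseteq J$ and all $s\colon J'\to\{1,\dots,r\}$. A tuple $(x_1,\dots,x_r)$ is an \emph{IT-tuple} if every tuple of neighbourhoods of its entries has an infinite independence set \cite{KL07}.

In connection with a conjecture from \cite{HLSY21}, it was shown in \cite{LXZ25} that the absence of IT-tuples bounds the size of almost every fibre, provided that the minimal action is incontractible, or is locally Bronstein and has an invariant measure. For amenable groups Proposition~\ref{pro:key} removes these hypotheses. The inductive use of intersections of positive measure follows an idea from \cite{FGJO21}.

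\begin{corollary}
Let $X$ be a minimal action of a countably infinite discrete amenable group. For $\nu$-a.e.\ $y$, every finite tuple in $\pi_\eq^{-1}(y)$ is an IT-tuple. In particular, if no IT-tuple consists of $m+1$ distinct points, then the statements of Corollary~\ref{cor:multi} hold.
\end{corollary}
\begin{proof}
Fix a countable base of $X$ and discard all $y$ that lie in a $\nu$-null set of the form $W=\bigcap_{i=1}^r\pi(U_i)$ with basic sets $U_i$. It remains to find an infinite independence set for open $U_1,\dots,U_r$ with $\nu(W)>0$. For a finite tuple $\mathbf x=(x_w)_w$ in $X$ put
\[
p(\mathbf x):=\kappa\big(\{k;\,k\pi(x_w)\in W\text{ for all }w\}\big).
\]
By Lemma~\ref{lem:lusin} with $\Phi=\mathbf 1_W$, the function $p$ is continuous on each power of $X$.

We construct distinct $g_1,g_2,\ldots\in G$ and, for each $n\geq 0$, a tuple $\mathbf x=(x_w)$ indexed by $w\in\{1,\dots,r\}^n$ with $p(\mathbf x)>0$ and $g_l.x_w\in U_{w_l}$ for $l\le n$. For $n=0$ any single point works, as $p=\nu(W)$. Given stage $n$, choose closed neighbourhoods $A_w$ of $x_w$ with $g_l.A_w\subseteq U_{w_l}$ for $l\le n$. Take them so small that $p$ is positive on every tuple consisting of $r$ points from each $A_w$.

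Let $\lambda$ be a cluster point of the averages of the orbit of $((A_w)_w,\operatorname{id})$ in $\hyper(X)^{r^n}\times K$ along a left F\o lner sequence. Apply Proposition~\ref{pro:key} to the marginal of $\lambda$ on each copy of $\hyper(X)\times K$. It shows that the open set of configurations in which every set meets every $U_i$ has $\lambda$-measure at least $p(\mathbf x)>0$. Hence the set of $g$ with $g.A_w\cap U_i\neq\emptyset$ for all $w$ and $i$ has positive upper density, and so it is infinite. Choose a new element $g_{n+1}$ from it and points $x_{wi}\in A_w\cap g_{n+1}^{-1}.U_i$. This completes stage $n+1$, and $\{g_1,g_2,\dots\}$ is the required independence set.
\end{proof}

\end{document}
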